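\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3.25cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cut}[1]{\|#1\|_{\square}}
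\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}

\title[A short proof of the optimality criterion for triangle tilts]
{A short proof of the optimality criterion for triangle tilts of \ER{} random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability that a dense \ER{} graph has too many triangles can be estimated by sampling from an exponential random graph. Bhamidi, Hannig, Lee and Nolen found a necessary and sufficient condition for such a triangle tilt to be asymptotically optimal, using the large deviation theory of graph limits. We give a short proof from first principles. The one combinatorial step is to reveal the edges in order and look at the last edge of a four-cycle. The proof uses no regularity lemma, no compactness and no concentration inequality, and it assumes no large deviation principle. It also gives their formula for the free energy. Adding the compactness of the space of graphons, we recover their theorem that the tilted and the conditioned graph are asymptotically indistinguishable.
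\end{abstract}

\maketitle

\section{Introduction}

This paper is about importance sampling for the upper tail of the number of triangles in a random graph. Let $\Omega_n$ be the set of simple graphs on $\{1,\dots,n\}$. We identify a graph with its adjacency matrix $X$, and write
\[
\cE(X)=\frac1{n^2}\sum_{i,j}X_{ij},\qquad
\cT(X)=\frac1{n^3}\sum_{i,j,k}X_{ij}X_{jk}X_{ki}
\]
for its edge and triangle densities. For fixed $p\in(0,1)$, the \ER{} graph $\cG_{n,p}$ has the law
\begin{equation}\label{eq:P}
\PP_{n,p}(X)=(1-p)^{\binom n2}\,e^{n^2h_p\cE(X)/2},\qquad h_p=\log\frac p{1-p},
\end{equation}
and $\EE_{n,p}$ denotes the corresponding expectation. Given $t>p$, one wants to estimate
\[
\mu_n=\PP_{n,p}\big(\cT(X)\geq t^3\big).
\]
Chatterjee and Dey \cite{CDey} found the exponential order of $\mu_n$ for some $(p,t)$. Chatterjee and Varadhan \cite{CV} showed for all $p<t<1$ that $n^{-2}\log\mu_n\to-\phi(p,t)$, where $\phi(p,t)$ is the value of the variational problem \eqref{eq:phi} below. Lubetzky and Zhao \cite{LZ} determined when a constant function solves that problem. Building on these works, Bhamidi, Hannig, Lee and Nolen \cite{BHLN} characterized the triangle tilts that estimate $\mu_n$ efficiently. Our aim is to prove their theorem in a simpler way.

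\subsection{Importance sampling and asymptotic optimality}

Let $\QQ_n$ be a probability measure charging every graph in $\Omega_n$. If $X$ is drawn from $\QQ_n$, then $\one_{\{\cT(X)\geq t^3\}}\PP_{n,p}(X)/\QQ_n(X)$ is an unbiased estimator of $\mu_n$. Its second moment is
\begin{equation}\label{eq:m}
m_n=\EE_{\QQ_n}\bigg[\one_{\{\cT(X)\geq t^3\}}\frac{\PP_{n,p}(X)^2}{\QQ_n(X)^2}\bigg]
=\EE_{n,p}\bigg[\one_{\{\cT(X)\geq t^3\}}\frac{\PP_{n,p}(X)}{\QQ_n(X)}\bigg].
\end{equation}
Since $m_n\geq\mu_n^2$, the following is the best behavior one can ask for.

\begin{definition}[{\cite[Definition 1.1]{BHLN}}]
The sequence $\QQ_n$ is \emph{asymptotically optimal} if $n^{-2}\log m_n\to-2\phi(p,t)$.
\end{definition}

\subsection{Triangle tilts}

The measures considered in \cite{BHLN} are the exponential random graphs
\begin{equation}\label{eq:Q}
\QQ_n^{h,\beta,\alpha}(X)=\exp\Big\{n^2\Big(\frac h2\cE(X)+\frac\beta6\cT(X)^\alpha-\psi_n\Big)\Big\},
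\end{equation}
where $h\in\mathbb R$, $\beta\geq0$ and $\alpha\in[0,1]$, with the convention $0^0=1$. The normalizing constant $\psi_n$ is the \emph{free energy}. The measure is a \emph{triangle tilt} if $h=h_p$, and an \emph{edge tilt} if $\beta=0$.

The main result of \cite{BHLN} says that a triangle tilt is asymptotically optimal exactly when $t$ solves the one-dimensional maximization problem that gives $\lim\psi_n$, and that this condition is necessary for every $h$. It is Theorem~\ref{thm:main} below. It rests on their description of the free energy and of the typical tilted graph, which is Theorem~\ref{thm:free} below. We prove both theorems for the full range of parameters.

The proofs in \cite{BHLN} use the large deviation principle of \cite{CV}, whose proof goes through Szemer\'edi's regularity lemma. They also use results of \cite{CV} on the minimizers of the rate function and of Chatterjee and Diaconis \cite{CDia} on exponential random graphs. Dupuis and Medvedev \cite{DM} later gave a short proof of the large deviation principle by the weak convergence method of \cite{DE}, and theirs is the work closest to ours. We take from it the use of the Gibbs variational formula and the comparison of a random graph with its successive conditional edge probabilities. They pass to weak limits, which requires the compactness of the space of graphons and the lower semicontinuity of the rate function. The theory of nonlinear large deviations \cite{CDem,Aug} offers another route, designed for much more general functionals.

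Our argument is shorter for two reasons. First, we control the comparison just mentioned by counting four-cycles, a device familiar from quasirandom graphs \cite{CGW,Lov}. The last edge revealed on a four-cycle contributes a factor of conditional mean zero, and this gives an error bound that is uniform over all laws on $\Omega_n$. No limiting graphon has to be extracted. Second, we never compute the limit of $n^{-2}\log m_n$. We bound it on both sides in terms of the amount by which $t$ fails to be a maximizer, so no minimizer of the rate function is needed. The upper bound is the classical pointwise estimate of the likelihood ratio on the rare event; see Sadowsky and Bucklew \cite{SB}. General criteria for optimality, which take a large deviation principle as their hypothesis, are given in \cite{DiM,GT}.

\vspace{0.15in}
\noindent{\bf Organization of the paper:}
Section~\ref{sec:ld} proves the two estimates we need for $\cG_{n,p}$ and applies them to exponential random graphs. Section~\ref{sec:opt} proves the optimality criterion, using only Section~\ref{sec:er} and the first part of Theorem~\ref{thm:free}. Section~\ref{sec:regimes} is an application that exhibits optimal tilts. Results of \cite{BHLN} are numbered as in its arXiv version.

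\section{Large deviations and exponential random graphs}\label{sec:ld}

\subsection{Large deviations for \ER{} graphs}\label{sec:er}

Let $\cW$ be the set of \emph{graphons}, that is, symmetric measurable functions $f:[0,1]^2\to[0,1]$. We regard a symmetric $n\times n$ matrix as a step function on the $n\times n$ grid, so that $\Omega_n\subset\cW$. The densities extend to $\cW$ by
\[
\cE(f)=\iint f,\qquad \cT(f)=\iiint f(x,y)f(y,z)f(z,x)\,dx\,dy\,dz .
\]
Put
\[
I_p(u)=\frac12\Big(u\log\frac up+(1-u)\log\frac{1-u}{1-p}\Big),\qquad
\cI_p(f)=\iint I_p(f(x,y))\,dx\,dy .
\]
The function $I_p$ is continuous, convex and nonnegative on $[0,1]$, and $I_p(p)=0$. With $\cW_t=\{\cT\geq t^3\}$ and $\partial\cW_t=\{\cT=t^3\}$, define
\begin{equation}\label{eq:phi}
\phi(p,t)=\inf_{\cW_t}\cI_p,\qquad \phi_p(t)=\inf_{\partial\cW_t}\cI_p .
\end{equation}
These agree for $t\geq p$. Indeed, the segment from any $f\in\cW_t$ to the constant $p$ meets $\partial\cW_t$, and by convexity $\cI_p\leq\cI_p(f)$ along it.

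The \emph{cut norm} of a bounded function $D$ on $[0,1]^2$ is
\[
\cut D=\sup_{a,b:[0,1]\to[0,1]}\Big|\iint a(x)b(y)D(x,y)\,dx\,dy\Big| ,
\]
the supremum being over measurable $a$ and $b$. Call $F:\cW\to\mathbb R$ \emph{admissible} if it is bounded and uniformly continuous in this norm. Clearly $\cE$ is admissible. So is $\cT$, because changing one of its three factors from $f$ to $g$ changes the integral by at most $\cut{f-g}$, as one sees by fixing the opposite vertex. Hence $\cT^\alpha$ is admissible too.

\begin{lemma}\label{lem:reveal}
Let $X$ have an arbitrary law $\nu$ on $\Omega_n$. Fix an order on the pairs $\{i,j\}$. Let $Y_{ij}=Y_{ji}$ be the conditional probability that $X_{ij}=1$, given the values of $X$ on all earlier pairs, and let $Y_{ii}=0$. Then
\[
\EE_\nu\log\frac{\nu(X)}{\PP_{n,p}(X)}=n^2\,\EE_\nu\,\cI_p(Y)-nI_p(0),
\qquad
\EE_\nu\cut{X-Y}^4\leq\frac2n .
\]
\end{lemma}

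\begin{proof}
Almost surely $\nu(X)=\prod_{i<j}Y_{ij}^{X_{ij}}(1-Y_{ij})^{1-X_{ij}}$. Conditioning on the earlier pairs, we see that the pair $\{i,j\}$ contributes $2\EE_\nu I_p(Y_{ij})$ to the expected logarithm. Summing gives the identity, in which $nI_p(0)$ accounts for the diagonal.

Let $D=X-Y$. The Cauchy--Schwarz inequality, first in $x$ and then in $(y,y')$, gives
\[
\cut D^4\leq\iint\Big(\int D(x,y)D(x,y')\,dx\Big)^2dy\,dy'
=\frac1{n^4}\sum_{i,j,k,l}D_{ij}D_{jk}D_{kl}D_{li}.
\]
If $i,j,k,l$ are distinct, look at the last of the four pairs. Given the values of $X$ on all earlier pairs, its factor has mean zero and the other three factors are determined. So the term has mean zero. Any other nonzero term has $i=k$ or $j=l$. There are at most $2n^3$ such terms, each at most $1$.
\end{proof}

The next statement is the Laplace principle of \cite{CV,CDia}, here without any assumption of invariance under relabelling.

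\begin{proposition}\label{prop:laplace}
If $F$ is admissible, then
\[
\lim_{n\to\infty}\frac1{n^2}\log\EE_{n,p}\,e^{n^2F(X)}=\sup_{f\in\cW}\,[F(f)-\cI_p(f)].
\]
\end{proposition}

\begin{proof}
For every law $\nu$ on $\Omega_n$, Jensen's inequality gives
\[
\log\EE_{n,p}\,e^{n^2F(X)}\geq\EE_\nu\Big[n^2F(X)-\log\frac{\nu(X)}{\PP_{n,p}(X)}\Big],
\]
with equality when $\nu$ is proportional to $e^{n^2F}\PP_{n,p}$. For each $\eps>0$ there is $C$ such that $|F(f)-F(g)|\leq\eps+C\cut{f-g}^4$ for all $f,g$. Lemma~\ref{lem:reveal} therefore yields
\[
\frac1{n^2}\log\EE_{n,p}\,e^{n^2F(X)}=\sup_\nu\,\EE_\nu[F(Y)-\cI_p(Y)]+o(1).
\]
Since $Y$ is a graphon, the upper bound follows.

For the lower bound, fix $f$. Average it over each square of the $n\times n$ grid, and replace the values on the diagonal squares by $0$. The resulting matrices $f_n$ converge to $f$ in $L^1$, so $F(f_n)-\cI_p(f_n)\to F(f)-\cI_p(f)$. If $\nu$ makes the edges independent with means $f_n$, then $Y=f_n$.
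\end{proof}

The lower bound survives if we restrict to the rare event, or even to a small part of it.

\begin{lemma}\label{lem:local}
Let $F$ be admissible, $t<1$, $f\in\cW_t$ and $\eps\in(0,1)$. Put $B=\{g\in\cW_t:\cut{g-f}<\eps\}$. Then
\[
\liminf_{n\to\infty}\frac1{n^2}\log\EE_{n,p}\big[\one_B(X)\,e^{n^2F(X)}\big]\geq F(f)-\cI_p(f).
\]
\end{lemma}

\begin{proof}
Let $f_s=f+s(1-f)$. On $[0,1]$ the polynomial $s\mapsto\cT(f_s)$ is nondecreasing, starts at a value at least $t^3$, and ends at $1$. So it exceeds $t^3$ for every $s>0$. Fix $s\in(0,\eps)$. Then $B$ contains all graphons within some cut-norm distance $r>0$ of $f_s$, and hence for $K>0$,
\[
\EE_{n,p}\,e^{n^2(F(X)-K\cut{X-f_s})}\leq\EE_{n,p}\big[\one_B(X)\,e^{n^2F(X)}\big]+e^{n^2(\sup F-Kr)} .
\]
By Proposition~\ref{prop:laplace}, the left side is at least $e^{n^2(F(f_s)-\cI_p(f_s)-o(1))}$. For large $K$ the last term is negligible in comparison. This proves the bound with $f_s$ in place of $f$ on the right. Now let $s\to0$.
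\end{proof}

\subsection{Asymptotics of exponential random graphs}

Fix $(h,\beta,\alpha)$, write $\QQ_n=\QQ_n^{h,\beta,\alpha}$, and define $q\in(0,1)$ by $h=h_q$. Set
\[
G=\frac\beta6\cT^\alpha,\qquad
V(u)=\frac\beta6u^{3\alpha}-\phi_q(u),\qquad
\Lambda=\sup_{0\leq u\leq1}V(u),\qquad
\Delta(u)=\Lambda-V(u).
\]
Thus $\Delta\geq0$, and $\Delta(u)=0$ exactly when $u$ maximizes $V$. The point $u=1$ never does. Indeed, $\phi_q\leq I_q$ with equality at $1$, and $I_q'(u)\to\infty$ as $u\to1$, so $V(u)>V(1)$ for $u$ slightly below $1$.

The second part of the next theorem is phrased in terms of the cut distance $\delta_\square(f,g)=\inf_\sigma\cut{f^\sigma-g}$. Here $f^\sigma(x,y)=f(\sigma x,\sigma y)$, and $\sigma$ runs over the measure-preserving bijections of $[0,1]$. Following \cite{BHLN}, laws $\nu_n$ on $\Omega_n$ are \emph{asymptotically indistinguishable from a set} $\cF\subset\cW$ if
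\[
\limsup_{n\to\infty}\frac1{n^2}\log\nu_n\big(\delta_\square(X,\cF)>\eps\big)<0\qquad\text{for every }\eps>0 .
\]
Two sequences of laws are \emph{asymptotically indistinguishable} if there is one set that is, for each of them, the smallest $\delta_\square$-closed set with this property. For that part alone we use the theorem of Lov\'asz and Szegedy \cite{LS}: once graphons at distance zero are identified, $(\cW,\delta_\square)$ is a compact metric space.

\begin{theorem}[{\cite[Theorem 2.4]{BHLN}}]\label{thm:free}
Let $h=h_q$, $\beta\geq0$ and $\alpha\in[0,1]$.
\begin{enumerate}
\item[(a)] The free energy $\psi_n$ converges to $\Lambda-\frac12\log(1-q)$.
\item[(b)] If $V$ has a unique maximizer $v$, then $\QQ_n$ and $\PP_{n,q}(\,\cdot\mid\cW_v)$ are asymptotically indistinguishable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
By \eqref{eq:P} and \eqref{eq:Q},
\begin{equation}\label{eq:ratio}
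\frac{\PP_{n,q}(X)}{\QQ_n(X)}=e^{n^2(\Lambda_n-G(X))},\qquad
\Lambda_n=\frac1{n^2}\log\EE_{n,q}\,e^{n^2G(X)}=\psi_n+\frac{n-1}{2n}\log(1-q).
\end{equation}
Proposition~\ref{prop:laplace} gives $\Lambda_n\to\sup_{\cW}[G-\cI_q]$. Grouping graphons by their triangle density shows that this supremum is $\Lambda$.
\end{proof}

Since $G\geq\frac\beta6u^{3\alpha}$ on $\cW_u$, we obtain from \eqref{eq:ratio} the bound
\begin{equation}\label{eq:point}
\frac{\PP_{n,q}(X)}{\QQ_n(X)}\leq e^{n^2(\Delta(u)-\phi_q(u)+o(1))}
\qquad\text{uniformly over }X\in\Omega_n\cap\cW_u .
\end{equation}

\begin{proof}[Proof of (b)]
By Jensen's inequality and $L^1$ convergence, $\cI_q(f)$ is the supremum over $k$ of the values of $\cI_q$ at the average of $f$ on the $k\times k$ grid. Each of these is continuous in the cut norm. As $\cI_q$ is invariant under relabelling, it is lower semicontinuous for $\delta_\square$. By compactness, the set $\cF^*$ of maximizers of $G-\cI_q$ is nonempty and closed. We show that it is the smallest set for both $\QQ_n$ and $\mathbb R_n=\PP_{n,q}(\,\cdot\mid\cW_v)$.

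Let $f\in\cF^*$. Since $v$ is the only maximizer of $V$, we have $\cT(f)=v^3$ and $\cI_q(f)=\phi_q(v)$. Recall that $v<1$, and let $B$ be as in Lemma~\ref{lem:local} with $t=v$. That lemma with $F=0$, and \eqref{eq:point} with $u=v$, give
\[
e^{-n^2\phi_q(v)-o(n^2)}\leq\PP_{n,q}(B)\leq\PP_{n,q}(\cW_v)\leq e^{-n^2\phi_q(v)+o(n^2)} .
\]
It follows, using \eqref{eq:point} again, that
\begin{equation}\label{eq:dom}
\mathbb R_n(B)\geq e^{-o(n^2)}\qquad\text{and}\qquad\mathbb R_n\leq e^{o(n^2)}\QQ_n .
\end{equation}
So neither law gives $B$ an exponentially small probability. The radius of $B$ is arbitrary, so neither is asymptotically indistinguishable from a closed set that omits $f$.

It remains to show that both laws are asymptotically indistinguishable from $\cF^*$. By \eqref{eq:dom} it suffices to treat $\QQ_n$. Fix $\eps>0$. By compactness there is $\eta>0$ such that $G-\cI_q\leq\Lambda-\eta$ wherever $\delta_\square(\cdot,\cF^*)\geq\eps$. The function $J=(\delta_\square(\cdot,\cF^*)-\eps)_+$ is admissible and at most $1$, so $\sup[G+\eta J-\cI_q]=\Lambda$. Markov's inequality and Proposition~\ref{prop:laplace} now give
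\[
\QQ_n\big(\delta_\square(X,\cF^*)>2\eps\big)
\leq e^{-n^2(\eta\eps+\Lambda_n)}\,\EE_{n,q}\,e^{n^2(G+\eta J)(X)}
=e^{-n^2\eta\eps+o(n^2)} .\qedhere
\]
\end{proof}

\section{Asymptotic optimality}\label{sec:opt}

We keep the notation $V$, $\Lambda$, $\Delta$ attached to the tilt $\QQ_n=\QQ_n^{h_q,\beta,\alpha}$.

\begin{theorem}[{\cite[Propositions 3.1 and 3.3]{BHLN}}]\label{thm:main}
Let $0<p<t\leq1$, $q\in(0,1)$, $\beta\geq0$ and $\alpha\in[0,1]$.
\begin{enumerate}
\item[(a)] If $t$ does not maximize $V$, then $\QQ_n^{h_q,\beta,\alpha}$ is not asymptotically optimal.
\item[(b)] If $q=p$ and $t$ maximizes $V$, then $\QQ_n^{h_p,\beta,\alpha}$ is asymptotically optimal.
\end{enumerate}
\end{theorem}

The maximizer is not required to be unique, and $(p,t)$ is not required to be replica symmetric. The theorem comes from the following two bounds, valid for $p<t<1$:
\begin{align}
\liminf_{n\to\infty}\frac1{n^2}\log m_n&\geq-2\phi(p,t)+\Delta(t)&&\text{for every }q,\label{eq:lower}\\
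\limsup_{n\to\infty}\frac1{n^2}\log m_n&\leq-2\phi(p,t)+2\Delta(t)&&\text{for }q=p.\label{eq:upper}
\end{align}

\subsection{Proofs of the results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $t=1$, then $t$ does not maximize $V$. Also $m_n=0$, because no finite graph has $\cT(X)=1$, so the tilt is not optimal. If $t<1$, then (a) follows from \eqref{eq:lower}, and (b) follows from \eqref{eq:lower} and \eqref{eq:upper} together. We prove these two bounds, recalling that $\phi(p,t)=\phi_p(t)$.

For \eqref{eq:upper}, insert the square of \eqref{eq:point}, with $q=p$ and $u=t$, into the first expression in \eqref{eq:m}.

For \eqref{eq:lower}, consider the admissible function
\[
F=\frac{h_p-h_q}2\,\cE+\frac12\log\frac{1-p}{1-q}-G=\cI_q-\cI_p-G .
\]
By \eqref{eq:P} and \eqref{eq:ratio}, $\PP_{n,p}(X)/\QQ_n(X)=e^{n^2(\Lambda+F(X)+o(1))}$ uniformly in $X$. Apply Lemma~\ref{lem:local} to the second expression in \eqref{eq:m}. For every $f\in\partial\cW_t$ it gives
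\begin{equation}\label{eq:test}
\liminf_{n\to\infty}\frac1{n^2}\log m_n\geq\Lambda-G(f)+\cI_q(f)-2\cI_p(f)\geq\Delta(t)-2\cI_p(f).
\end{equation}
Taking the supremum over $f$ proves \eqref{eq:lower}.
\end{proof}

\begin{remark}
The rare event is also written in \cite{BHLN} as having at least $\binom n3t^3$ triangles. This is the event $\cW_{t_n}$ for a sequence $t_n\uparrow t$. For $t<1$ the lower bound \eqref{eq:lower} persists because the event is larger, and \eqref{eq:upper} persists because $t_n^{3\alpha}\to t^{3\alpha}$. For $t=1$ the event consists of the complete graph, and \eqref{eq:ratio} gives $n^{-2}\log m_n\to-2\phi(p,1)+\Delta(1)$ directly. So Theorem~\ref{thm:main} holds for this event as well.
\end{remark}

\section{Choosing the parameters of the triangle tilt}\label{sec:regimes}

We finish by recovering the existence of optimal tilts, as in \cite[Section 4]{BHLN}. The pair $(p,t)$ is \emph{replica symmetric} if the constant $t$ is the unique minimizer of $\cI_p$ on $\cW_t$, and \emph{replica breaking} otherwise. We use the following consequence of \cite[Theorem 1.1]{LZ}: if $p<t<1$ and $\phi(p,t)=I_p(t)$, then $(t^2,I_p(t))$ lies on the convex minorant of $x\mapsto I_p(\sqrt x)$. The choice $\alpha=2/3$ and the argument for (a) below also come from \cite{LZ}.

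\begin{proposition}
\begin{enumerate}
\item[(a)] If $p<t<1$ and $(p,t)$ is replica symmetric, then the triangle tilt with $\alpha=2/3$ and $\beta=3(h_t-h_p)/(2t)$ is asymptotically optimal.
\item[(b)] If $\phi_p(r)<I_p(r)$ for some $r\in(p,1)$, then some replica breaking pair $(p,t)$ has an asymptotically optimal triangle tilt with $\alpha=1/3$.
\end{enumerate}
\end{proposition}

For fixed $r$, the hypothesis of (b) holds for all small $p$, as the graphon $\one_{[0,r]^2}$ shows.

\begin{proof}
(a) The tangent to $x\mapsto I_p(\sqrt x)$ at $t^2$ has slope $\beta/6$ and lies below the graph. Hence $\frac\beta6u^2-I_p(u)$ is largest at $u=t$. The Cauchy--Schwarz inequality gives $\cT(f)^{2/3}\leq\iint f^2$, so for every $f$,
\[
G(f)-\cI_p(f)\leq\iint\Big[\frac\beta6f^2-I_p(f)\Big]\leq\frac\beta6t^2-I_p(t)\leq V(t).
\]
Thus $\Delta(t)=0$, and Theorem~\ref{thm:main} applies.

(b) Take $\beta=6I_p'(r)>0$. As in the proof of Theorem~\ref{thm:free}(b), $G-\cI_p$ has a maximizer, so $V$ has a maximizer $t$. By the convexity of $I_p$, for every $u\in[0,1]$,
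\[
\frac\beta6t-\phi_p(t)\geq\frac\beta6r-\phi_p(r)>\frac\beta6r-I_p(r)\geq\frac\beta6u-I_p(u).
\]
The choice $u=p$ gives $t>p$, and the choice $u=t$ gives $\phi_p(t)<I_p(t)$. So $(p,t)$ is replica breaking, and Theorem~\ref{thm:main} applies again.
\end{proof}

\end{document}
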